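\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\MM}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\fch}{\mathbf{1}}
\newcommand{\ac}{\mathrm{a}}
\newcommand{\sg}{\mathrm{s}}
\newcommand{\df}{\mathrm{d}}
\newcommand{\cn}{\mathrm{c}}
\newcommand{\wto}{\rightharpoonup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Evolution of singularities for filtration equations
with Dirichlet operators and measure initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem $\partial_tu=L\varphi(u)$, $u(0)=\mu$. Here $L$
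belongs to a class of symmetric Dirichlet operators containing the
Laplacian and the fractional Laplacian on a bounded domain, $\varphi$ is
an arbitrary increasing homeomorphism of $[0,\infty)$, and $\mu$ is a
nonnegative bounded measure. We prove that the solutions with
regularized data converge to a measure-valued solution whose singular
part at time $t$ equals $\mu-t(\mu/t)^*$, where the star denotes the
reduced measure for the operator $-Lv+\varphi^{-1}(v)$. It follows that
the problem has a function-valued solution if and only if every multiple
of $\mu$ is a good measure for this operator. Such a solution is unique.
No growth, convexity or scaling condition is imposed on $\varphi$. We
also find the large time limit and compute the singular part in several
examples.
\end{abstract}
{\bf Mathematics Subject Classification (2020):} Primary: 35K67, 35R06;
Secondary: 31C25, 35J61.
\smallskip\\
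{\bf Keywords:} Filtration equation, Dirichlet operator, Measure data,
Reduced measure, Fast diffusion, Logarithmic diffusion.

\section{Introduction}\label{sec1}

Let $L$ be the generator of a symmetric sub-Markov semigroup on a finite
measure space $(E,m)$, and let $\varphi$ be an increasing homeomorphism
of $[0,\infty)$. This paper is concerned with nonnegative solutions of
the problem
\begin{equation}\label{eq1.1}
\left\{\begin{array}{l}
\partial_tu=L\varphi(u)\quad\mbox{in }(0,\infty)\times E,\medskip\\
u(0)=\mu,
\end{array}\right.
\end{equation}
where $\mu$ is a nonnegative bounded measure on $E$. It has been known
since the work of Brezis and Friedman \cite{BF} that a slowly growing
$\varphi$ may be unable to spread a singular measure. Two questions
arise. For which $\mu$ does (\ref{eq1.1}) have a solution which is a
function for $t>0$? And if there is no such solution, which part of
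$\mu$ is still singular at time $t$? We answer both questions for every
$\varphi$.

Our assumptions on $L$ are listed in Section \ref{sec2}. They hold for
the Laplacian $\Delta$ and for the fractional Laplacian
$\Delta^{\alpha/2}$, $\alpha\in(0,2)$, on a bounded smooth domain with
zero Dirichlet condition. On $\varphi$ we make no further assumptions.

Put $\beta=\varphi^{-1}$ and consider the elliptic equation
\begin{equation}\label{eq1.2}
-Lv+\beta(v)=\nu\quad\mbox{in }E.
\end{equation}
Following Brezis, Marcus and Ponce \cite{BMP}, we call $\nu$ good if
(\ref{eq1.2}) has a solution, and we write $\nu^*$ for the reduced
measure, that is, the largest good measure below $\nu$. We show that the
solutions of (\ref{eq1.1}) with data regularized by the semigroup
converge to a measure-valued solution $u$, and that the part of $u(t)$
singular with respect to $m$ is
\begin{equation}\label{eq1.3}
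u_{\sg}(t)=\mu-t\,(\mu/t)^*,\quad t>0.
\end{equation}
Every other measure-valued solution has at least this singular part.
Formula (\ref{eq1.3}) can be rewritten as
\begin{equation}\label{eq1.4}
u_{\sg}(t)=(1-t\theta)^+\cdot\mu_{\cn},
\end{equation}
where $\mu_{\cn}$ is the part of $\mu$ carried by a polar set and
$\theta:E\to[0,\infty]$ does not depend on time. Thus each piece of the
singularity dissolves at its own constant speed, which may be zero,
finite or infinite. In particular, (\ref{eq1.1}) has a function-valued
solution if and only if $c\mu$ is good for every $c>0$. We prove that
this solution is unique, without assuming that it is bounded for
positive times.

Earlier complete results concern particular nonlinearities. Let
$L=\Delta$ in dimension $d$ and $\varphi(u)=u^{\gamma}$. If
$\gamma>(d-2)^+/d$, then every bounded measure is admissible; see
\cite{DK}, where functions $\varphi$ of power-like growth are also
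treated. If $\gamma\le(d-2)/d$, then a Dirac mass is not admissible
\cite{BF}, and Pierre \cite{P2} characterized the admissible measures by
means of the Bessel capacity $C_{2,1/(1-\gamma)}$. Solutions with
standing singularities are studied in \cite{CV}, and source solutions
for fractional operators in \cite{V3}. For the planar equation
$\partial_tu=\Delta\log u$, V\'azquez \cite{V2} found that point masses
decrease at the rate $4\pi$, while Topping and Yin \cite{TY} solved the
problem for nonatomic measures. Measure-valued solutions for other
classes of nonlinearities are constructed in \cite{OPS,PST,ST}. These
works establish the monotonicity of the singular part and, under growth
conditions on $\varphi$, give conditions for its persistence or
disappearance. They also deal with bounded $\varphi$, which we do not
consider. As far as we know, for general $\varphi$ neither the law
(\ref{eq1.3}) nor a necessary and sufficient condition for solvability
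was known, even for $L=\Delta$.

By (\ref{eq1.3}), each result on good measures yields a result on
(\ref{eq1.1}). For instance, if $L=\Delta$, $\varphi(u)=\log(1+u)$ and
$\mu$ has density $a$ on a smooth compact submanifold of codimension
two, then $u_{\sg}(t)$ has density $(a-4\pi t)^+$. This and other
examples, as well as the Cauchy problem in $\BR^d$, are discussed in
Section \ref{sec6}.

In the proofs we compare the potentials of solutions, an idea which goes
back to Pierre \cite{P1} (see also \cite{BV}). The inverse maximum
principle \cite{DP,K} converts inequalities between potentials into
inequalities between the parts carried by polar sets. We bound
$u_{\sg}(t)$ from above by means of a supersolution which is affine in
time and is built from a solution of (\ref{eq1.2}). For the lower bound
we show that the implicit Euler scheme satisfies (\ref{eq1.4}) exactly,
and that the error estimate of Crandall and Liggett \cite{CL} survives
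the passage to measure data.

\section{Preliminaries}\label{sec2}

We fix a locally compact separable metric space $E$ and a finite Borel
measure $m$ on $E$ with full support, and write $L^q=L^q(E;m)$. The
space of bounded signed Borel measures on $E$, with the total variation
norm $\|\cdot\|$, is denoted by $\MM$, and its positive cone by $\MM_+$.
We identify $f\in L^1$ with $f\cdot m$ and put
$\langle\sigma,h\rangle=\int h\,d\sigma$. The notation
$\sigma_n\wto\sigma$ stands for weak$^*$ convergence in $\MM=C_0(E)^*$.
The Lebesgue decomposition of $\sigma\in\MM$ is written as
$\sigma=\sigma_{\ac}+\sigma_{\sg}$, with $\sigma_{\ac}\in L^1$ and
$\sigma_{\sg}\perp m$. Unless stated otherwise, relations between
functions hold $m$-a.e.

\subsection{Semigroups and potentials}

We are given a kernel $p_t(x,y)\ge0$ and its Green function
$G(x,y)=\int_0^\infty p_t(x,y)\,dt$. For a function or a measure
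$\sigma$ we set
\[
P_t\sigma(x)=\int_Ep_t(x,y)\,\sigma(dy),\qquad
G\sigma(x)=\int_EG(x,y)\,\sigma(dy).
\]
The following hypotheses are in force throughout.
\begin{enumerate}
\item[(H1)] The kernel $p$ is continuous on $(0,\infty)\times E\times E$,
symmetric in $(x,y)$, bounded for each fixed $t$, and satisfies the
Chapman--Kolmogorov equation. Moreover, $P_t1\le1$ and $(P_t)$ is a
strongly continuous semigroup on $C_0(E)$.
\item[(H2)] The function $G1$ is bounded.
\item[(H3)] For each $\delta>0$, $G$ is bounded on
$\{(x,y):\mathrm{dist}(x,y)\ge\delta\}$.
\end{enumerate}
Then $(P_t)$ is a strongly continuous contraction semigroup on $L^1$. We
denote its generator by $L$. By (H2), $G$ is a bounded operator from
$\MM$ to $L^1$, and $G=(-L)^{-1}$ on $L^1$. For $\sigma\in\MM$ and
$\mu,\nu\in\MM_+$ we have $P_tG\sigma=GP_t\sigma$ and
\begin{equation}\label{eq2.1}
G\sigma-P_tG\sigma=\int_0^tP_r\sigma\,dr,\qquad
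\langle\mu,G\nu\rangle=\int_0^\infty
\langle P_{t/2}\mu,P_{t/2}\nu\rangle\,dt.
\end{equation}
The second formula shows that the energy $\langle\mu,G\mu\rangle$ is
convex in $\mu$ and that
$2\langle\mu,G\nu\rangle\le\langle\mu,G\mu\rangle+\langle\nu,G\nu\rangle$.

For $\mu,\nu\in\MM_+$ we write $\mu\preceq\nu$ if $G\mu\le G\nu$. Note
that $P_\varepsilon\mu$ is a bounded function and that
$GP_\varepsilon\mu\uparrow G\mu$ as $\varepsilon\downarrow0$.

\begin{lemma}\label{lem2.1}
\begin{enumerate}
\item[\rm(i)] The operator $G$ is injective on $\MM$. If
$\sigma_n\wto\sigma$, then $P_t\sigma_n\to P_t\sigma$ and
$G\sigma_n\to G\sigma$ in $L^1$.
\item[\rm(ii)] Let $h=1$, or let $h=\min(G\eta,1)$ with $\eta\in\MM_+$.
If $\mu\preceq\nu$, then $\langle\mu,h\rangle\le\langle\nu,h\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $G\sigma=0$, then by (\ref{eq2.1}),
$\int_0^t\langle\sigma,P_r\xi\rangle\,dr=0$ for $\xi\in C_0(E)$ and
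$t>0$. Hence $\sigma=0$. Since $p_t$ is bounded and $C_0(E)$ is dense in
$L^1$, $P_t$ maps $L^1$ into $C_0(E)$. In particular,
$p_t(x,\cdot)=P_{t/2}p_{t/2}(x,\cdot)\in C_0(E)$. Therefore
$P_t\sigma_n\to P_t\sigma$ pointwise and boundedly, and so in $L^1$. The
convergence of the potentials follows, because
$\|G\sigma-GP_t\sigma\|_1\le t\|\sigma\|$ for all $\sigma\in\MM$.

(ii) The function $h$ is bounded and lower semicontinuous, and
$P_th\le h$ everywhere. By (H1), $P_th\to h$ everywhere as
$t\downarrow0$. Put $h_t=(h-P_th)/t\ge0$. Then
$Gh_t=t^{-1}\int_0^tP_rh\,dr\to h$ everywhere and boundedly. It remains
to let $t\downarrow0$ in
$\langle\mu,Gh_t\rangle=\langle h_t,G\mu\rangle
\le\langle h_t,G\nu\rangle=\langle\nu,Gh_t\rangle$.
\end{proof}

By part (i), $G:\MM\to L^1$ is compact, and a bounded sequence in $\MM$
converges weakly$^*$ as soon as its potentials converge in $L^1$.

\subsection{Maximum principles}

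A Borel set is called polar if it is contained in $\{G\eta=\infty\}$ for
some $\eta\in\MM_+$. Polar sets are $m$-null, and a countable union of
polar sets is polar. Hence each $\sigma\in\MM$ has a unique
decomposition $\sigma=\sigma_{\df}+\sigma_{\cn}$ into a diffuse part,
which vanishes on polar sets, and a concentrated part, which is carried
by a polar set. The map $\sigma\mapsto\sigma_{\cn}$ is a positive linear
contraction. It vanishes on $L^1$ and satisfies
$(\sigma^+)_{\cn}=(\sigma_{\cn})^+$.

The first of the next two lemmas is a form of Kato's inequality. The
second is the inverse maximum principle, proved for the Laplacian in
\cite{DP} and for Dirichlet operators in \cite{K}. We include short
proofs adapted to our setting.

\begin{lemma}\label{lem2.2}
Let $\sigma\in\MM$ and $f\in L^1$ satisfy $\sigma\le f$, and let
$z=G\sigma$. If $f<0$ on $\{z>0\}$, then $z\le0$ on $E$ and $f\ge0$ on
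$\{z=0\}$.
\end{lemma}

\begin{proof}
Let $B=\{z>0\}\cup\{z=0,\,f<0\}$. Then
$\int_BP_tz\,dm\le\int_Ez^+\,dm=\int_Bz\,dm$. By (\ref{eq2.1}),
\[
0\le\frac1t\int_B(z-P_tz)\,dm\le\frac1t\int_0^t\!\int_BP_rf\,dm\,dr.
\]
Letting $t\downarrow0$ gives $\int_Bf\,dm\ge0$. Since $f<0$ on $B$, we
get $m(B)=0$.
\end{proof}

\begin{lemma}\label{lem2.3}
If $\mu\preceq\nu$, then $\mu_{\cn}\le\nu_{\cn}$. Consequently,
$\sigma_{\cn}\ge0$ for every $\sigma\in\MM$ with $G\sigma\ge0$.
\end{lemma}

\begin{proof}
Let $K$ be a compact subset of $\{G\eta=\infty\}$, where
$\eta\in\MM_+$. Let $K_\delta$ be the closed $\delta$-neighbourhood of
$K$, and put $\eta_\delta=\fch_{K_\delta}\cdot\eta$ and
$N=\{G\eta_\delta=\infty\}$. By (H3), $K\subset N\subset K_\delta$. We
apply Lemma \ref{lem2.1}(ii) to $h=\min(\varepsilon G\eta_\delta,1)$ and
let $\varepsilon\downarrow0$. This gives
$\mu(K)\le\mu(N)\le\nu(N)\le\nu(K_\delta)$. Hence $\mu(K)\le\nu(K)$, and
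the first assertion follows by inner regularity. For the second one,
note that $\sigma^-\preceq\sigma^+$.
\end{proof}

\subsection{Integrable data}

Extend $\varphi$ and $\beta$ to odd functions on $\BR$. Let
$Af=-L\varphi(f)$ for those $f\in L^1$ for which $\varphi(f)$ is in the
domain of $L$. By the results of Brezis and Strauss \cite{BS} (see also
\cite{CP}), $A$ is $m$-accretive in $L^1$, and its resolvent
$J_\lambda=(I+\lambda A)^{-1}$, $\lambda>0$, satisfies
\begin{equation}\label{eq2.2}
\|(J_\lambda f-J_\lambda g)^+\|_1\le\|(f-g)^+\|_1,\qquad
\|J_\lambda f\|_q\le\|f\|_q,\quad 1\le q\le\infty.
\end{equation}
The equation defining $J_\lambda f$ can be written as
\begin{equation}\label{eq2.3}
GJ_\lambda f+\lambda\varphi(J_\lambda f)=Gf.
\end{equation}
If $f$ is bounded, then (\ref{eq2.2}) and (\ref{eq2.3}) show that
$J_\lambda f\to f$ weakly in $L^2$ as $\lambda\downarrow0$. The
convergence is strong by (\ref{eq2.2}) with $q=2$. Hence
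$J_\lambda f\to f$ in $L^1$ for every $f\in L^1$.

By the theorem of Crandall and Liggett \cite{CL}, for $f\in L^1$ the
limit $S_tf=\lim_{h\downarrow0}J_h^{\lceil t/h\rceil}f$ exists in $L^1$.
It defines a strongly continuous semigroup which also satisfies
(\ref{eq2.2}). For $f$ in the domain of $A$,
\begin{equation}\label{eq2.4}
\begin{gathered}
\|J_h^jf-S_{jh}f\|_1\le2h\sqrt j\,\|Af\|_1,\qquad
\|J_h^jf-J_h^{j-1}f\|_1\le h\|Af\|_1,\\
\|S_tf-S_rf\|_1\le2|t-r|\,\|Af\|_1.
\end{gathered}
\end{equation}
Summing (\ref{eq2.3}) over the steps of the scheme and using bounded
convergence, we obtain for bounded $f$
\begin{equation}\label{eq2.5}
GS_tf+\int_0^t\varphi(S_rf)\,dr=Gf,\quad t\ge0.
\end{equation}

\section{Parabolic equations and comparison of potentials}\label{sec3}

\begin{definition}
(a) Let $\mu\in\MM_+$. A map $u:[0,\infty)\to\MM_+$ is a \emph{measure
solution} of (\ref{eq1.1}) if $\varphi(u_{\ac})\in L^1(0,T;L^1)$ for all
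$T>0$ and
\begin{equation}\label{eq3.1}
Gu(t)+\int_0^t\varphi(u_{\ac}(r))\,dr=G\mu,\quad t\ge0.
\end{equation}
It is a \emph{function solution} if, in addition, $u(t)\in L^1$ for a.e.
$t>0$.
\smallskip\\
(b) A map $u:[0,T]\to\MM_+$ is a \emph{supersolution with rate}
$w\in L^1(0,T;L^1)$ if $0\le w(t)\le\varphi(u_{\ac}(t))$ for a.e. $t$
and
\[
Gu(t)\ge Gu(r)-\int_r^tw(\tau)\,d\tau,\quad 0\le r\le t\le T.
\]
\end{definition}

Equation (\ref{eq3.1}) is the very weak formulation of (\ref{eq1.1})
with test functions $G\xi$, $\xi\in L^\infty$. By Lemma \ref{lem2.1}, it
implies that $\|u(t)\|\le\|\mu\|$ and that $u(t)\wto\mu=u(0)$ as
$t\downarrow0$. Measure solutions are in general not unique, since
(\ref{eq3.1}) allows a singular part to stay at rest.

\begin{proposition}\label{prop3.1}
Let $\bar u$ be a function solution, and let $u$ be a supersolution on
$[0,T]$ with rate $w$ such that $\bar u(0)\preceq u(0)$. Assume that
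either $\bar u$ or $w$ is a bounded function. Then
$\bar u(t)\preceq u(t)$ for every $t\in(0,T]$ such that
$\bar u(t)\in L^1$.
\end{proposition}

\begin{proof}
Let $I=\{t\in(0,T]:\bar u(t)\in L^1\}$ and $W(t)=G\bar u(t)-Gu(t)$. The
functions $W(t)$ are bounded above by a constant. Indeed, this follows
from (H2) if $\bar u$ is bounded, and from $W(t)\le\int_0^tw\,dr$ if $w$
is bounded. Put
\[
F_t(\xi)=\langle\xi,W(t)\rangle-\tfrac12\langle\xi,G\xi\rangle,\qquad
\Lambda(t)=\sup_{\xi\in L^1_+}F_t(\xi).
\]
Then $\Lambda\ge0$ and $\Lambda(0)=0$.

Step 1. We show that for each $t\in I$ there is $\xi_t\in L^1_+$ such
that
\begin{equation}\label{eq3.2}
\Lambda(t)=F_t(\xi_t),\qquad \xi_t\le(\bar u(t)-u_{\ac}(t))^+.
\end{equation}
This is an inequality of Lewy--Stampacchia type. The set
$\{\xi:0\le\xi\le\bar u(t)+1\}$ is convex and weakly compact in $L^1$.
On this set $F_t$ is concave and, by Fatou's lemma, upper
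semicontinuous. So it attains its maximum there at some $\xi_t$. Since
$F_t(\xi_t)\ge0$, both terms of $F_t(\xi_t)$ are finite. Let
$z=W(t)-G\xi_t$. Perturbing $\xi_t$ by bounded functions, we find that
\[
z\le0\ \mbox{ on }\{\xi_t<\bar u(t)+1\},\qquad
z\ge0\ \mbox{ on }\{\xi_t>0\}.
\]
Now $z=G\sigma$, where
$\sigma=\bar u(t)-u(t)-\xi_t\le f:=\bar u(t)-u_{\ac}(t)-\xi_t$. On
$\{z>0\}$ we have $\xi_t=\bar u(t)+1$, so $f<0$. By Lemma \ref{lem2.2},
$z\le0$ on $E$, and on $\{\xi_t>0\}$ we have $z=0$ and $f\ge0$. This
proves the inequality in (\ref{eq3.2}). Moreover, for every
$\xi\in L^1_+$ of finite energy,
\[
F_t(\xi)\le\langle\xi,G\xi_t\rangle-\tfrac12\langle\xi,G\xi\rangle
\le\tfrac12\langle\xi_t,G\xi_t\rangle=F_t(\xi_t),
\]
which proves the equality.

Step 2. Let $t\in I$ and $r<t$. Since $\Lambda(r)\ge F_r(\xi_t)$ and
$W(r)\ge W(t)+\int_r^t(\varphi(\bar u)-w)\,d\tau$, we have
\begin{equation}\label{eq3.3}
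\Lambda(t)-\Lambda(r)\le\int_r^t
\langle\xi_t,w(\tau)-\varphi(\bar u(\tau))\rangle\,d\tau
\le\int_r^tc(\tau)\,d\tau.
\end{equation}
Here $c(\tau)=\|\bar u\|_\infty\|w(\tau)\|_1$ if $\bar u$ is bounded,
and $c(\tau)=\|\bar u(0)\|\,\|w\|_\infty$ otherwise.

Almost every $t\in I$ is a Lebesgue point of the $L^1$-valued functions
$w$ and $\varphi(\bar u)$. For such $t$ we divide the first inequality
in (\ref{eq3.3}) by $t-r$ and let $r\uparrow t$. The term containing $w$
converges because $\xi_t$ or $w$ is bounded, and to the other term we
apply Fatou's lemma. Thus, for a.e. $t$,
\begin{equation}\label{eq3.4}
\limsup_{r\uparrow t}\frac{\Lambda(t)-\Lambda(r)}{t-r}
\le\langle\xi_t,w(t)-\varphi(\bar u(t))\rangle\le0.
\end{equation}
The last inequality holds since
$w(t)\le\varphi(u_{\ac}(t))\le\varphi(\bar u(t))$ on $\{\xi_t>0\}$ by
(\ref{eq3.2}).

By (\ref{eq3.3}), the function $\ell(t)=\Lambda(t)-\int_0^tc\,d\tau$ is
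nonincreasing on $I\cup\{0\}$. Extend it from this set to a
nonincreasing function on $[0,T]$. By (\ref{eq3.4}), $\ell'\le-c$ a.e.,
so $\ell(t)\le-\int_0^tc\,d\tau$. Hence $\Lambda(t)=0$ for $t\in I$.
Taking $\xi=\varepsilon\fch_{\{W(t)>0\}}$ with small $\varepsilon$, we
conclude that $W(t)\le0$.
\end{proof}

The corresponding statement for the resolvent is simpler.

\begin{lemma}\label{lem3.2}
Let $f\in L^\infty_+$ and $\nu\in\MM_+$. If
$Gf\le G\nu+\lambda\varphi(\nu_{\ac})$, then $J_\lambda f\preceq\nu$.
\end{lemma}

\begin{proof}
Let $z=G(J_\lambda f-\nu)$. By (\ref{eq2.3}),
$z\le\lambda(\varphi(\nu_{\ac})-\varphi(J_\lambda f))$. Hence
$J_\lambda f-\nu_{\ac}<0$ on $\{z>0\}$, and Lemma \ref{lem2.2} applies.
\end{proof}

We now extend $J_\lambda$ and $S_t$ to measures. Let $R$ be either of
these operators. By (\ref{eq2.3}), (\ref{eq2.5}) and the last two
results, for $f,g\in L^\infty_+$ we have $Rf\preceq f$, and $f\preceq g$
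implies $Rf\preceq Rg$. So for $\mu\in\MM_+$ the potentials
$GRP_\varepsilon\mu$ increase as $\varepsilon\downarrow0$ and are
dominated by $G\mu$. Also $\|RP_\varepsilon\mu\|\le\|\mu\|$. We may
therefore define $R\mu\in\MM_+$ by
\[
RP_\varepsilon\mu\wto R\mu\quad\mbox{as }\varepsilon\downarrow0.
\]
By (\ref{eq2.2}), on $L^1_+$ this agrees with the previous definition.

\begin{proposition}\label{prop3.3}
Let $\mu,\nu,\mu_n\in\MM_+$, and let $R=J_\lambda$ or $R=S_t$.
\begin{enumerate}
\item[\rm(i)] $\|(R\mu-R\nu)^+\|\le\|(\mu-\nu)^+\|$. In particular, $R$
is an order preserving contraction on $\MM_+$.
\item[\rm(ii)] $R\mu\preceq\mu$, and $\mu\preceq\nu$ implies
$R\mu\preceq R\nu$.
\item[\rm(iii)] If $\mu_n\wto\mu$ and $R\mu_n\wto\nu$, then
$R\mu\preceq\nu$. If $\mu_n\wto\mu$ and $\mu_n\preceq\mu$, then
$R\mu_n\wto R\mu$.
\item[\rm(iv)] $S_{t+r}\mu=S_tS_r\mu$, and $GS_t\mu\to G\mu$ in $L^1$ as
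$t\downarrow0$.
\item[\rm(v)] If $G\mu\le G\nu+\lambda\varphi(\nu_{\ac})$, then
$J_\lambda\mu\preceq\nu$. If $u$ is a supersolution on $[0,t]$ and
$\mu\preceq u(0)$, then $S_t\mu\preceq u(t)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) follows from (\ref{eq2.2}) and the weak$^*$ lower
semicontinuity of $\sigma\mapsto\|\sigma^+\|$. Parts (ii) and (v) follow
by applying the corresponding statements for bounded functions to the
regularized data.

To prove (iii), note that $RP_\varepsilon\mu_n\preceq R\mu_n$ by (ii),
and that $P_\varepsilon\mu_n\to P_\varepsilon\mu$ in $L^1$ by Lemma
\ref{lem2.1}. Letting first $n\to\infty$ and then
$\varepsilon\downarrow0$, we get $R\mu\preceq\nu$. If $\mu_n\preceq\mu$,
then every limit point $\nu$ of $(R\mu_n)$ also satisfies
$\nu\preceq R\mu$. Hence $\nu=R\mu$.

The semigroup property follows from (iii) with $\mu_n=S_rP_{1/n}\mu$.
The last assertion of (iv) holds because
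$S_tP_\varepsilon\mu\preceq S_t\mu\preceq\mu$ and
$S_tP_\varepsilon\mu\to P_\varepsilon\mu$ in $L^1$ as $t\downarrow0$.
\end{proof}

\section{Elliptic equations and reduced measures}\label{sec4}

\begin{definition}
A measure $\nu\in\MM_+$ is \emph{good} if there is a function $v\ge0$
such that $\beta(v)\in L^1$ and $v+G\beta(v)=G\nu$.
\end{definition}

For $L=\Delta$ this is the definition used in \cite{BMP}. Reduced
measures for Dirichlet operators are studied in \cite{K}. We need a
pointwise description of them, which we derive directly.

\begin{proposition}\label{prop4.1}
Let $\mu\in\MM_+$ and $\nu=J_\lambda\mu$. Then $\nu_{\sg}=\nu_{\cn}$ and
\begin{equation}\label{eq4.1}
G\nu+\lambda\varphi(\nu_{\ac})=G\mu.
\end{equation}
\end{proposition}

\begin{proof}
Let $f_n=J_\lambda P_{1/n}\mu$ and $v_n=\varphi(f_n)$. Then
$f_n\wto\nu$ and $f_n\preceq\nu$. By (\ref{eq2.3}),
$v_n\le G\mu/\lambda$ and $v_n\to v:=(G\mu-G\nu)/\lambda$ in $L^1$.
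Passing to a subsequence, we may assume that $v_n\to v$ a.e. Since
$f_n=\beta(v_n)$, Fatou's lemma gives $\nu\ge\beta(v)$. The set
$N=\{G\mu=\infty\}$ is $m$-null, so
\begin{equation}\label{eq4.2}
\nu\ge\beta(v)+\fch_N\cdot\nu.
\end{equation}
The function $h_k=\min(G\mu/(\lambda k),1)$ equals $1$ on $\{v_n>k\}$.
Hence, by Lemma \ref{lem2.1}(ii),
\[
\int_Ef_n\,dm\le\int_E\beta(v_n\wedge k)\,dm+\langle f_n,h_k\rangle
\le\int_E\beta(v_n\wedge k)\,dm+\langle\nu,h_k\rangle.
\]
Letting $n\to\infty$ and then $k\to\infty$, we obtain
$\nu(E)\le\int_E\beta(v)\,dm+\nu(N)$. So equality holds in
(\ref{eq4.2}). This means that $\nu_{\ac}=\beta(v)$ and that $\nu_{\sg}$
is carried by the polar set $N$.
\end{proof}

Let
\[
\Sigma=\{\sigma\in\MM:G\sigma\ge0,\ \beta(G\sigma)\in L^1\}.
\]
By Lemma \ref{lem2.3}, $\sigma_{\cn}\ge0$ for $\sigma\in\Sigma$. Given
$\mu\in\MM_+$, let $d\sigma_{\cn}/d\mu_{\cn}$ denote the density of the
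part of $\sigma_{\cn}$ which is absolutely continuous with respect to
$\mu_{\cn}$. We define $\theta=\theta_\mu:E\to[0,\infty]$ as the
$\mu_{\cn}$-essential supremum of the family of these densities:
\begin{equation}\label{eq4.3}
\theta_\mu=\mathop{\rm ess\,sup}_{\sigma\in\Sigma}
\frac{d\sigma_{\cn}}{d\mu_{\cn}}\,.
\end{equation}
If $\nu\in\MM_+$ and $\nu_{\cn}=g\cdot\mu_{\cn}$, then
$\theta_\nu=\theta_\mu/g$ holds $\nu_{\cn}$-a.e. Therefore
\begin{equation}\label{eq4.4}
(1-t\theta_\nu)^+\cdot\nu_{\cn}=(g-t\theta_\mu)^+\cdot\mu_{\cn},
\quad t>0.
\end{equation}

\begin{lemma}\label{lem4.2}
Let $\mu\in\MM_+$, $t>0$, and let $R=J_t$ or $R=S_t$. Then
$(R\mu)_{\cn}\le(1-t\theta)^+\cdot\mu_{\cn}$.
\end{lemma}

\begin{proof}
Let $\sigma\in\Sigma$ and $v=G\sigma$. Put
\[
u(r)=(\mu-t\sigma)^++\beta(v)+(t-r)\sigma,\quad r\in[0,t].
\]
Then $u(0)\ge\mu+\beta(v)$ and $u(t)\ge\beta(v)$. Since $u$ is affine in
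$r$, we have $u(r)\ge\beta(v)$ for all $r\in[0,t]$. Thus $u(r)\in\MM_+$
and $v\le\varphi(u_{\ac}(r))$. Moreover, $Gu(r)=Gu(0)-rv$. So $u$ is a
supersolution with rate $v$, and
\[
G\mu\le Gu(0)\le Gu(t)+t\varphi(u_{\ac}(t)).
\]
By Proposition \ref{prop3.3}(v), $R\mu\preceq u(t)$ in both cases. Lemma
\ref{lem2.3} now gives
\[
(R\mu)_{\cn}\le(\mu_{\cn}-t\sigma_{\cn})^+
=\Big(1-t\,\frac{d\sigma_{\cn}}{d\mu_{\cn}}\Big)^+\cdot\mu_{\cn}.
\]
The essential supremum in (\ref{eq4.3}) is the supremum of a countable
subfamily, so the lemma follows.
\end{proof}

\begin{theorem}\label{th4.3}
Let $\mu\in\MM_+$ and $t>0$.
\begin{enumerate}
\item[\rm(i)] $(J_t\mu)_{\cn}=(1-t\theta)^+\cdot\mu_{\cn}$.
\item[\rm(ii)] $\mu$ is good if and only if $\theta\ge1$ holds
$\mu_{\cn}$-a.e.
\item[\rm(iii)] There is a largest good measure $(\mu/t)^*$ below
$\mu/t$, and
\[
\mu-t(\mu/t)^*=(1-t\theta)^+\cdot\mu_{\cn}.
\]
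\end{enumerate}
\end{theorem}

\begin{proof}
(i) By (\ref{eq4.1}), the measure $\sigma=(\mu-J_t\mu)/t$ belongs to
$\Sigma$. Since $0\le t\sigma_{\cn}\le\mu_{\cn}$, (\ref{eq4.3}) shows
that $t\sigma_{\cn}\le\min(t\theta,1)\cdot\mu_{\cn}$. Hence
$(J_t\mu)_{\cn}\ge(1-t\theta)^+\cdot\mu_{\cn}$. The opposite inequality
is Lemma \ref{lem4.2}.

(ii) If $v+G\beta(v)=G\mu$, then $\sigma=\mu-\beta(v)\in\Sigma$ and
$\sigma_{\cn}=\mu_{\cn}$, so $\theta\ge1$. Conversely, if $\theta\ge1$,
then $J_1\mu\in L^1$ by (i) and Proposition \ref{prop4.1}. By
(\ref{eq4.1}), $v=\varphi(J_1\mu)$ solves the required equation.

(iii) Let $0\le\nu\le\mu/t$. Then $\nu_{\cn}=g\cdot\mu_{\cn}$ with
$g\le1/t$. By (ii), $\nu$ is good if and only if $g\le\theta$ holds
$\mu_{\cn}$-a.e. Therefore
$(\mu/t)^*=\mu_{\df}/t+\min(\theta,1/t)\cdot\mu_{\cn}$.
\end{proof}

\section{Evolution of the singular part}\label{sec5}

Lemma \ref{lem4.2} gives an upper bound for the concentrated part of
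$S_t\mu$. It remains to prove the lower bound, to exclude a diffuse
singular part, and to show that $S_t\mu$ satisfies (\ref{eq3.1}). We
first treat data in the range of a resolvent, for which the estimates
(\ref{eq2.4}) are available.

\begin{lemma}\label{lem5.1}
Let $\mu\in\MM_+$ and $\lambda>0$. Then $u(t)=S_tJ_\lambda\mu$ is a norm
continuous measure solution with initial datum $J_\lambda\mu$, and
\[
u_{\cn}(t)=(1-(t+\lambda)\theta)^+\cdot\mu_{\cn},\quad t\ge0.
\]
\end{lemma}

\begin{proof}
Let $f_n=J_\lambda P_{1/n}\mu$. Then $Af_n=(P_{1/n}\mu-f_n)/\lambda$, so
$\|Af_n\|_1\le2\|\mu\|/\lambda$. Since $f_n\wto J_\lambda\mu$ and
$f_n\preceq J_\lambda\mu$, repeated use of Proposition
\ref{prop3.3}(ii),(iii) shows that
\[
S_tf_n\wto u(t),\qquad J_h^jf_n\wto u^{h,j}:=J_h^jJ_\lambda\mu.
\]
The norm is weak$^*$ lower semicontinuous. Hence (\ref{eq2.4}) yields,
with $C=4\|\mu\|/\lambda$,
\begin{equation}\label{eq5.1}
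\begin{gathered}
\|u^{h,j}-u(jh)\|\le Ch\sqrt j,\qquad\|u^{h,j}-u^{h,j-1}\|\le Ch,\\
\|u(t)-u(r)\|\le C|t-r|.
\end{gathered}
\end{equation}
In particular, $u^h(t):=u^{h,\lceil t/h\rceil}\to u(t)$ in norm as
$h\downarrow0$. By Theorem \ref{th4.3}(i), (\ref{eq4.4}) and induction
on $j$,
\[
u^{h,j}_{\cn}=(1-(jh+\lambda)\theta)^+\cdot\mu_{\cn}.
\]
Letting $h\downarrow0$ gives the formula for $u_{\cn}(t)$.

By (\ref{eq4.1}), $h\varphi(u^{h,j}_{\ac})=G(u^{h,j-1}-u^{h,j})$.
Summing over $j$, we get
\begin{equation}\label{eq5.2}
Gu^h(t)+\int_0^{h\lceil t/h\rceil}\varphi(u^h_{\ac}(r))\,dr
=GJ_\lambda\mu.
\end{equation}
By (\ref{eq5.1}) and the compactness of $G$, all the functions
$\varphi(u^{h,j}_{\ac})$, $j\ge1$, lie in one compact subset of $L^1$.
For each $r>0$ we have
$\varphi(u^h_{\ac}(r))\to\varphi(u_{\ac}(r))$ in measure, and hence in
$L^1$. Passing to the limit in (\ref{eq5.2}) by dominated convergence in
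$r$, we obtain (\ref{eq3.1}) with the datum $J_\lambda\mu$.
\end{proof}

\begin{theorem}\label{th5.2}
Assume {\rm(H1)--(H3)}, and let $\varphi$ be an increasing homeomorphism
of $[0,\infty)$. Let $\mu\in\MM_+$ and $u(t)=S_t\mu$.
\begin{enumerate}
\item[\rm(i)] For every $t>0$,
\begin{equation}\label{eq5.3}
u_{\sg}(t)=(1-t\theta)^+\cdot\mu_{\cn}=\mu-t(\mu/t)^*.
\end{equation}
\item[\rm(ii)] The map $u$ is a measure solution of {\rm(\ref{eq1.1})},
and it is norm continuous on $(0,\infty)$.
\item[\rm(iii)] Every measure solution $\bar u$ of {\rm(\ref{eq1.1})}
satisfies $u(t)\preceq\bar u(t)$ and $u_{\sg}(t)\le\bar u_{\sg}(t)$ for
all $t>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Step 1. Since $J_\lambda\mu\preceq\mu$, we have
$S_tJ_\lambda\mu\preceq u(t)$. By Lemmas \ref{lem2.3} and \ref{lem5.1},
$u_{\cn}(t)\ge(1-(t+\lambda)\theta)^+\cdot\mu_{\cn}$. Letting
$\lambda\downarrow0$ and using Lemma \ref{lem4.2}, we obtain
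\begin{equation}\label{eq5.4}
u_{\cn}(t)=(1-t\theta)^+\cdot\mu_{\cn},\quad t>0.
\end{equation}

Step 2. We show that $S_t\nu\in L^1$ for $t>0$ if $\nu\in\MM_+$ is
diffuse. Such a measure is the norm limit of the measures
$\fch_{\{G\nu\le k\}}\cdot\nu$, which have finite energy. As $S_t$ is a
contraction, we may assume that $\langle\nu,G\nu\rangle<\infty$.

Let $u_n(t)=S_tP_{1/n}\nu$ and $e_n(t)=\langle u_n(t),Gu_n(t)\rangle$.
By (\ref{eq2.5}) and the symmetry of $G$,
\[
e_n(t)-e_n(r)=-\int_r^t
\langle u_n(t)+u_n(r),\varphi(u_n(\tau))\rangle\,d\tau.
\]
Since $u_n$ is bounded and continuous in $L^1$, it follows that
$e_n'=-2\int_Eu_n\varphi(u_n)\,dm$. Hence
\[
2\int_0^\infty\!\!\int_Eu_n\varphi(u_n)\,dm\,dt\le e_n(0)
\le\langle\nu,G\nu\rangle.
\]
By Fatou's lemma, for a.e. $t$ the integrals
$\int_Eu_n(t)\varphi(u_n(t))\,dm$ are bounded along a subsequence. As
$\varphi(\infty)=\infty$, this subsequence of $(u_n(t))$ is uniformly
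integrable, so $S_t\nu\in L^1$. By the semigroup property the same holds
for every $t>0$.

Step 3. Let $0<\tau<t$. Since $u(t)=S_{t-\tau}u(\tau)$, we have
\[
\|u(t)-S_{t-\tau}u_{\df}(\tau)\|\le\|u_{\cn}(\tau)\|.
\]
By Step 2, this implies $\|u_{\sg}(t)\|\le\|u_{\cn}(\tau)\|$. Letting
$\tau\uparrow t$ and using (\ref{eq5.4}), we get
$\|u_{\sg}(t)\|\le\|u_{\cn}(t)\|$. Hence $u_{\sg}(t)=u_{\cn}(t)$.
Together with (\ref{eq5.4}) and Theorem \ref{th4.3}(iii), this proves
(i).

Step 4. Fix $\tau>0$ and put $\nu=u(\tau)$. By (\ref{eq4.4}), Theorem
\ref{th4.3}(i) and the monotonicity of $J_\lambda$,
\[
J_\lambda\nu\ge J_\lambda(\nu_{\ac})
+(1-(\tau+\lambda)\theta)^+\cdot\mu_{\cn}.
\]
By (i), the right-hand side converges in norm to $\nu$ as
$\lambda\downarrow0$. Since $\|J_\lambda\nu\|\le\|\nu\|$, we conclude
that $J_\lambda\nu\to\nu$ in norm. Choose $\lambda_k\downarrow0$ so that
the measures $\nu_k=J_{\lambda_k}\nu$ satisfy
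$\sum_k\|\nu_k-\nu\|<\infty$. Then $S_t\nu_k\to u(\tau+t)$ in norm,
uniformly in $t\ge0$, and the absolutely continuous parts converge a.e.
on $(0,\infty)\times E$. By Lemma \ref{lem5.1}, $u$ is norm continuous
on $[\tau,\infty)$ and
\begin{equation}\label{eq5.5}
GS_t\nu_k+\int_0^t\varphi((S_r\nu_k)_{\ac})\,dr=G\nu_k\le G\mu.
\end{equation}
Applying Fatou's lemma and then letting $\tau\downarrow0$, we see that
\begin{equation}\label{eq5.6}
\int_0^\infty\!\!\int_E\varphi((S_t\mu)_{\ac})\,dm\,dt\le\|G\mu\|_1.
\end{equation}

Inequality (\ref{eq5.6}) has now been proved for every element of
$\MM_+$. We apply it to $\hat\nu=\nu+\sum_k|\nu_k-\nu|$. Since
$\nu_k\le\hat\nu$, the integrands in (\ref{eq5.5}) are dominated by the
integrable function $\varphi((S_r\hat\nu)_{\ac})$. So we may pass to the
limit in (\ref{eq5.5}), which gives
\[
Gu(t)+\int_\tau^t\varphi(u_{\ac}(r))\,dr=Gu(\tau),\quad t\ge\tau.
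\]
Letting $\tau\downarrow0$ and using Proposition \ref{prop3.3}(iv), we
obtain (\ref{eq3.1}). This proves (ii).

Finally, a measure solution $\bar u$ is a supersolution with rate
$\varphi(\bar u_{\ac})$. Hence (iii) follows from Proposition
\ref{prop3.3}(v), Lemma \ref{lem2.3} and Step 3.
\end{proof}

\begin{theorem}\label{th5.3}
Under the assumptions of Theorem \ref{th5.2}, problem
{\rm(\ref{eq1.1})} has a function solution if and only if $c\mu$ is good
for every $c>0$. In this case the function solution is unique and equals
$S_t\mu$.
\end{theorem}

\begin{proof}
By (\ref{eq5.3}), $S_t\mu\in L^1$ if and only if $\mu/t$ is good. So if
all multiples of $\mu$ are good, then $S_t\mu$ is a function solution.
Conversely, let $\bar u$ be a function solution. By Theorem
\ref{th5.2}(iii), $(1-t\theta)^+\cdot\mu_{\cn}=0$ for a.e. $t>0$, and
hence for all $t>0$. Thus all multiples of $\mu$ are good.

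We already know that $S_t\mu\preceq\bar u(t)$. To prove the opposite
inequality, take $\tau>0$ such that $g:=\bar u(\tau)\in L^1$. The map
$t\mapsto S_t(g\wedge k)+(g-k)^+$ is a supersolution with initial value
$g$ and bounded rate $\varphi(S_t(g\wedge k))$. Moreover,
$g\wedge k\preceq\mu$. By Propositions \ref{prop3.1} and
\ref{prop3.3}(ii),
\[
G\bar u(\tau+t)\le GS_t(g\wedge k)+G(g-k)^+\le GS_t\mu+G(g-k)^+
\]
for a.e. $t$, and by continuity for all $t$. Letting $k\to\infty$ and
then $\tau\downarrow0$, we get $\bar u(t)\preceq S_t\mu$. Since $G$ is
injective, $\bar u(t)=S_t\mu$.
\end{proof}

\begin{corollary}\label{cor5.4}
For every $\mu\in\MM_+$, $S_t\mu$ converges in norm to
$\fch_{\{\theta=0\}}\cdot\mu_{\cn}$ as $t\to\infty$.
\end{corollary}

\begin{proof}
Let $f\in L^\infty_+$. By (\ref{eq2.5}), $\varphi(S_{t_k}f)\to0$ in
$L^1$ for some sequence $t_k\to\infty$. Since the functions $S_tf$ are
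uniformly bounded and $\|S_tf\|_1$ is nonincreasing, $S_tf\to0$ in
$L^1$. By density this is true for all $f\in L^1_+$.

For $\delta>0$ let $\nu=\mu-\fch_{\{\theta<\delta\}}\cdot\mu_{\cn}$. By
(\ref{eq4.4}) and (\ref{eq5.3}), $S_{1/\delta}\nu\in L^1$. Hence
$\limsup_{t\to\infty}\|S_t\mu\|\le\mu_{\cn}(\theta<\delta)$. On the
other hand, $S_t\mu\ge\fch_{\{\theta=0\}}\cdot\mu_{\cn}$ by
(\ref{eq5.3}). It remains to let $\delta\downarrow0$.
\end{proof}

\begin{remark}\label{rem5.5}
(i) Let $f_n\in L^1_+$ and $f_n\wto\mu$. By Proposition
\ref{prop3.3}(iii) and Lemma \ref{lem2.3}, every weak$^*$ limit point of
$(S_tf_n)$ dominates the measure (\ref{eq5.3}). So no approximation of
the datum dissolves the singularity faster. If $f_n\preceq\mu$, then
$S_tf_n\wto S_t\mu$.
\smallskip\\
(ii) If $\beta(2v)\le C(1+\beta(v))$ for all $v\ge0$, then $\Sigma$ is a
cone. In this case $\theta$ takes only the values $0$ and $\infty$, and
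$(S_t\mu)_{\sg}=\mu-\mu^*$ for all $t>0$.
\end{remark}

\section{Applications}\label{sec6}

Let $D$ be a bounded smooth domain in $\BR^d$ and $m$ the Lebesgue
measure. Let $L=\Delta^{\alpha/2}=-(-\Delta)^{\alpha/2}$, where
$0<\alpha\le\min(2,d)$, with zero boundary condition if $\alpha=2$ and
zero exterior condition if $\alpha<2$. Put $g(r)=c_{d,\alpha}r^{\alpha-d}$
(the Riesz kernel) if $\alpha<d$. If $\alpha=d$, put
$g(r)=(d/\kappa)\log^+(1/r)$, where $\kappa=4\pi$ for $d=2$ and
$\kappa=\pi$ for $d=1$. It is classical that (H1)--(H3) hold, that
$G(x,y)\le g(|x-y|)+C$, and that for each $y\in D$ the difference
$G(x,y)-g(|x-y|)$ is bounded for $x$ near $y$ (for $\alpha<2$ see, e.g.,
\cite{BBK}).

\subsection{Point masses}\label{sec6.1}

With the convention $\sup\emptyset=0$, let
\[
c_*=\sup\Big\{c>0:\int_{|x|<1}\beta(cg(|x|))\,dx<\infty\Big\}.
\]
Integrability conditions of this kind are familiar from the elliptic
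theory \cite{BB,V1}.

\begin{proposition}\label{prop6.1}
For all $\mu\in\MM_+$, $y\in D$ and $t>0$,
\[
S_t\mu(\{y\})=(\mu(\{y\})-c_*t)^+.
\]
\end{proposition}

\begin{proof}
The set $\{y\}$ is polar. In view of (\ref{eq4.3}) and (\ref{eq5.3}), we
have to show that $\sup_{\sigma\in\Sigma}\sigma(\{y\})=c_*$. If
$0<c<c_*$, then $c\delta_y\in\Sigma$ by the upper bound for $G$.

Conversely, let $\sigma\in\Sigma$ and $0<c<b:=\sigma(\{y\})$. Put
$\eta=|\sigma-b\delta_y|$ and $B_r=\{x:r/2<|x-y|\le r\}$. For small $r$,
the mean value of $G(\cdot,z)$ over $B_r$ is at most $Cg(r)$, uniformly
in $z$. For fixed $z\ne y$ it stays bounded as $r\downarrow0$. Since
$\eta(\{y\})=0$, dominated convergence shows that the mean value of
$G\eta$ over $B_r$ is $o(g(r))$. Hence, for small $r$, we have
$G\sigma\ge cg(r)$ on a subset of $B_r$ of measure at least $m(B_r)/2$.
As $\beta(G\sigma)\in L^1$, it follows that
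\[
\sum_{k\ge0}2^{-kd}\beta(cg(2^{-k}))<\infty.
\]
Since $g$ is nonincreasing, $\beta(cg(|x|))$ is integrable near the
origin. Thus $c\le c_*$, and so $b\le c_*$.
\end{proof}

The layer cake formula expresses $c_*$ in terms of $\varphi$. If
$\alpha<d$, then $c_*=\infty$ when
\begin{equation}\label{eq6.1}
\int_1^\infty\varphi(u)^{-d/(d-\alpha)}\,du<\infty,
\end{equation}
and $c_*=0$ otherwise. So a function solution with datum $\delta_y$
exists exactly when (\ref{eq6.1}) holds. If (\ref{eq6.1}) fails, then
$S_t\delta_y=\delta_y$ for all $t$. For $\varphi(u)=u^\gamma$ this is
the threshold $\gamma=(d-\alpha)/d$ known from \cite{BF,V3}.

If $\alpha=d$, then
\[
c_*=\sup\Big\{c>0:\int_1^\infty e^{-\kappa\varphi(u)/c}\,du<\infty\Big\}.
\]
In particular, $c_*=\kappa$ for $\varphi(u)=\log(1+u)$. Thus for the
equation
\[
\partial_tu+(-\Delta)^{1/2}\log(1+u)=0
\]
on an interval, every atom loses mass at the rate $\pi$ until it
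disappears. This equation was studied on the line, for data which are
functions, in \cite{PQRV}.

\subsection{Fast and logarithmic diffusion}

Let $L=\Delta$ and $d\ge2$. If $\mu$ has compact support in $D$ and
$\rho_\varepsilon$ is a nonnegative radial mollifier, then
$\rho_\varepsilon*\mu\preceq\mu$ for small $\varepsilon$, because
$G(x,\cdot)$ is superharmonic. By Remark \ref{rem5.5}(i), $u(t)=S_t\mu$
is then also the limit of the solutions with mollified data.

\paragraph{Power nonlinearities}
Let $\varphi(u)=u^\gamma$ with $0<\gamma<1$. By the theorem of Baras and
Pierre \cite{BP}, a measure is good if and only if it vanishes on the
sets of zero capacity $C_{2,1/(1-\gamma)}$. So Theorem \ref{th5.3} gives
the criterion of \cite{P2} for the Dirichlet problem. By Theorem
\ref{th5.2}, for arbitrary $\mu$ and all $t>0$ the measure $u_{\sg}(t)$
is the part of $\mu$ carried by a set of zero capacity
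$C_{2,1/(1-\gamma)}$.

\paragraph{Logarithmic nonlinearity}
Let $\varphi(u)=\log(1+u)$, so that $\beta(v)=e^v-1$. If $d=2$, then a
measure is good if and only if none of its atoms has mass greater than
$4\pi$ (see \cite{V1,BLOP}). Hence, for every $\mu\in\MM_+$,
\[
u_{\sg}(t)=\sum_{y\in D}(\mu(\{y\})-4\pi t)^+\delta_y.
\]
This is the rate found in \cite{V2} for the equation
$\partial_tu=\Delta\log u$.

Now let $d\ge3$, and let $\HH^{d-2}$ be the Hausdorff measure of
dimension $d-2$. We use two results of Bartolucci, Leoni, Orsina and
Ponce \cite{BLOP}. First, every $\nu\in\MM_+$ with
$\nu\le4\pi\HH^{d-2}$ is good. Second, if $M\subset D$ is a smooth
compact submanifold of dimension $d-2$ and $a\ge0$ is integrable on $M$,
then
\[
(a\cdot\HH^{d-2}|_M)^*=\min(a,4\pi)\cdot\HH^{d-2}|_M.
\]
Combining them with Theorems \ref{th5.2} and \ref{th5.3}, we obtain the
following.

\begin{proposition}\label{prop6.2}
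Let $d\ge3$, $L=\Delta$ and $\varphi(u)=\log(1+u)$.
\begin{enumerate}
\item[\rm(i)] If $\mu\le4\pi T\,\HH^{d-2}$ for some $T>0$, then
$u(t)\in L^1$ for $t\ge T$. If $\mu$ vanishes on all sets of finite
measure $\HH^{d-2}$, then {\rm(\ref{eq1.1})} has a unique function
solution.
\item[\rm(ii)] If $\mu=a\cdot\HH^{d-2}|_M$ with $M$ and $a$ as above,
then
\[
u_{\sg}(t)=(a-4\pi t)^+\cdot\HH^{d-2}|_M,\quad t>0.
\]
\end{enumerate}
\end{proposition}

\subsection{The Cauchy problem}

Let $L=\Delta$, $d\ge2$, and let $\mu$ be a nonnegative bounded measure
on $\BR^d$. For a ball $D$, the polar sets of Section \ref{sec2} are the
classical polar Borel subsets of $D$, so $\mu_{\cn}$ is well defined on
$\BR^d$.

The function $\theta$ is local as well. Indeed, let $D$ and $D'$ be
balls, let $v=G_D\sigma$ with $\sigma\in\Sigma_D$, and let
$\chi\in C_c^\infty(D\cap D')$ with $0\le\chi\le1$. Since
$v\in W^{1,1}_{\rm loc}(D)$, the distribution $\sigma'=-\Delta(\chi v)$
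is a measure, and $\sigma'_{\cn}=\chi\cdot\sigma_{\cn}$. Moreover,
$G_{D'}\sigma'=\chi v\le v$ on the support of $\chi$, so
$\sigma'\in\Sigma_{D'}$. Hence the functions (\ref{eq4.3}) for $\mu|_D$
and $\mu|_{D'}$ agree $\mu_{\cn}$-a.e. on $D\cap D'$. They define a
function $\theta$ on $\BR^d$.

By a measure solution in $\BR^d$ we mean a family of nonnegative bounded
measures $u(t)$ such that
$\varphi(u_{\ac})\in L^1_{\rm loc}([0,\infty)\times\BR^d)$ and, in the
sense of distributions,
\begin{equation}\label{eq6.2}
u(t)-\mu=\Delta\int_0^t\varphi(u_{\ac}(r))\,dr,\quad t\ge0.
\end{equation}

\begin{proposition}\label{prop6.3}
Assume that $d\ge3$, or that $d=2$ and $\varphi(u)\le C(1+u)$. Then
every measure solution in $\BR^d$ satisfies
\[
u_{\sg}(t)\ge(1-t\theta)^+\cdot\mu_{\cn},\quad t>0,
\]
and there is one for which equality holds. In particular, a solution
with $u(t)\in L^1(\BR^d)$ for $t>0$ exists if and only if, for every
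ball $D$, all multiples of $\mu|_D$ are good in $D$.
\end{proposition}

\begin{proof}
Let $u$ be a measure solution, let $D$ be a ball and let $r<t$. By
(\ref{eq6.2}) and Weyl's lemma,
\[
h=\int_r^t\varphi(u_{\ac}(\tau))\,d\tau+G_Du(t)-G_Du(r)
\]
is harmonic in $D$. Since $-h$ is a harmonic minorant of the potential
$G_Du(r)$, we have $h\ge0$. So the restriction of $u$ to $D$ is a
supersolution with rate $\varphi(u_{\ac})$. The lower bound now follows
from Proposition \ref{prop3.3}(v), Lemma \ref{lem2.3} and
(\ref{eq5.4}).

To prove existence, let $u^k$ be the solution given by Theorem
\ref{th5.2} in $D_k=\{|x|<k\}$ with datum $\mu|_{D_k}$, extended by
zero. The Dirichlet heat kernels increase with the domain. By the
comparison principle for $-\lambda\Delta v+\beta(v)$, so do the
resolvents $J_\lambda$ on nonnegative functions. Hence $u^k(t)$
increases to a measure $u(t)$ with $\|u(t)\|\le\|\mu\|$ and
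$u_{\sg}(t)=(1-t\theta)^+\cdot\mu_{\cn}$.

If $d\ge3$, then $\int_0^t\varphi(u^k_{\ac})\,dr$ is dominated by the
Newtonian potential of $\mu$. If $d=2$, then
$\varphi(u_{\ac})\le C(1+u_{\ac})$. In both cases $\varphi(u_{\ac})$ is
locally integrable, and (\ref{eq6.2}) follows by monotone convergence.
The last assertion is a consequence of Theorem \ref{th4.3}(iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP}
Baras, P., Pierre, M.: Singularit\'es \'eliminables pour des \'equations
semi-lin\'eaires. Ann. Inst. Fourier (Grenoble) {\bf 34}, 185--206
(1984)

\bibitem{BLOP}
Bartolucci, D., Leoni, F., Orsina, L., Ponce, A.C.: Semilinear equations
with exponential nonlinearity and measure data. Ann. Inst. H. Poincar\'e
Anal. Non Lin\'eaire {\bf 22}, 799--815 (2005)

\bibitem{BB}
B\'enilan, Ph., Brezis, H.: Nonlinear problems related to the
Thomas--Fermi equation. J. Evol. Equ. {\bf 3}, 673--770 (2003)

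\bibitem{BBK}
Bogdan, K., Byczkowski, T., Kulczycki, T., Ryznar, M., Song, R.,
Vondra\v{c}ek, Z.: Potential Analysis of Stable Processes and its
Extensions. Lecture Notes in Math. {\bf 1980}, Springer, Berlin (2009)

\bibitem{BV}
Bonforte, M., V\'azquez, J.L.: A priori estimates for fractional
nonlinear degenerate diffusion equations on bounded domains. Arch.
Ration. Mech. Anal. {\bf 218}, 317--362 (2015)

\bibitem{BF}
Brezis, H., Friedman, A.: Nonlinear parabolic equations involving
measures as initial conditions. J. Math. Pures Appl. {\bf 62}, 73--97
(1983)

\bibitem{BMP}
Brezis, H., Marcus, M., Ponce, A.C.: Nonlinear elliptic equations with
measures revisited. In: Mathematical Aspects of Nonlinear Dispersive
Equations, Ann. of Math. Stud. {\bf 163}, 55--109. Princeton University
Press, Princeton (2007)

\bibitem{BS}
Brezis, H., Strauss, W.A.: Semi-linear second-order elliptic equations
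in $L^1$. J. Math. Soc. Japan {\bf 25}, 565--590 (1973)

\bibitem{CV}
Chasseigne, E., V\'azquez, J.L.: Theory of extended solutions for
fast-diffusion equations in optimal classes of data. Radiation from
singularities. Arch. Ration. Mech. Anal. {\bf 164}, 133--187 (2002)

\bibitem{CL}
Crandall, M.G., Liggett, T.M.: Generation of semi-groups of nonlinear
transformations on general Banach spaces. Amer. J. Math. {\bf 93},
265--298 (1971)

\bibitem{CP}
Crandall, M.G., Pierre, M.: Regularizing effects for
$u_t+A\varphi(u)=0$ in $L^1$. J. Funct. Anal. {\bf 45}, 194--212 (1982)

\bibitem{DK}
Daskalopoulos, P., Kenig, C.E.: Degenerate Diffusions. Initial Value
Problems and Local Regularity Theory. European Mathematical Society,
Z\"urich (2007)

\bibitem{PQRV}
de Pablo, A., Quir\'os, F., Rodr\'{\i}guez, A., V\'azquez, J.L.:
Classical solutions for a logarithmic fractional diffusion equation.
J. Math. Pures Appl. {\bf 101}, 901--924 (2014)

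\bibitem{DP}
Dupaigne, L., Ponce, A.C.: Singularities of positive supersolutions in
elliptic PDEs. Selecta Math. (N.S.) {\bf 10}, 341--358 (2004)

\bibitem{K}
Klimsiak, T.: Reduced measures for semilinear elliptic equations
involving Dirichlet operators. Calc. Var. Partial Differential Equations
{\bf 55}, Art. 78 (2016)

\bibitem{OPS}
Orsina, L., Porzio, M.M., Smarrazzo, F.: Measure-valued solutions of
nonlinear parabolic equations with logarithmic diffusion. J. Evol. Equ.
{\bf 15}, 609--645 (2015)

\bibitem{P1}
Pierre, M.: Uniqueness of the solutions of $u_t-\Delta\varphi(u)=0$ with
initial datum a measure. Nonlinear Anal. {\bf 6}, 175--187 (1982)

\bibitem{P2}
Pierre, M.: Nonlinear fast diffusion with measures as data. In:
Nonlinear Parabolic Equations: Qualitative Properties of Solutions,
Pitman Res. Notes Math. Ser. {\bf 149}, 179--188. Longman, Harlow (1987)

\bibitem{PST}
Porzio, M.M., Smarrazzo, F., Tesei, A.: Radon measure-valued solutions
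for a class of quasilinear parabolic equations. Arch. Ration. Mech.
Anal. {\bf 210}, 713--772 (2013)

\bibitem{ST}
Smarrazzo, F., Tesei, A.: Measure Theory and Nonlinear Evolution
Equations. De Gruyter, Berlin (2022)

\bibitem{TY}
Topping, P.M., Yin, H.: Smoothing a measure on a Riemann surface using
Ricci flow. arXiv:2107.14686

\bibitem{V1}
V\'azquez, J.L.: On a semilinear equation in $\BR^2$ involving bounded
measures. Proc. Roy. Soc. Edinburgh Sect. A {\bf 95}, 181--202 (1983)

\bibitem{V2}
V\'azquez, J.L.: Finite-time blow-down in the evolution of point masses
by planar logarithmic diffusion. Discrete Contin. Dyn. Syst. {\bf 19},
1--35 (2007)

\bibitem{V3}
V\'azquez, J.L.: Barenblatt solutions and asymptotic behaviour for a
nonlinear fractional heat equation of porous medium type. J. Eur. Math.
Soc. {\bf 16}, 769--803 (2014)

\end{thebibliography}
\end{document}
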